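\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cancthm}[theorem]{Cancellation Theorem}
\newtheorem{dcuft}[theorem]{Indiscompositive Unique Factorisation Theorem}
\newtheorem{cuft}[theorem]{Compositive Unique Factorisation Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\sl #2}\par\smallskip}

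\title{Cancellation and Unique Factorisation for Induced-Hereditary Compositive Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An induced-hereditary graph property is compositive if any two of its graphs are induced subgraphs of a third, and indiscompositive if the two can always be placed disjointly. The product $\cQ\circ\cR$ consists of the graphs whose vertices can be split into a part with property $\cQ$ and a part with property $\cR$. Farrugia and Richter, completing work of Mih\'ok, proved unique factorisation for additive induced-hereditary properties, and the result is known to extend to indiscompositive properties. We remove the disjointness condition: every compositive property other than the set of all graphs, and every product of such properties, has exactly one factorisation into irreducible compositive factors. We also show that an induced-hereditary property other than the set of all graphs can be cancelled from every product if and only if it is indiscompositive. It follows that all induced-hereditary factors of a non-trivial additive property are additive, which answers a question of Farrugia and Richter.
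\end{abstract}

\section{Introduction}

Graphs are simple, and finite unless we call them countable; the null graph is allowed. We write $G\le H$ when $G$ is isomorphic to an induced subgraph of $H$. In this article a {\em property\/} is always induced-hereditary: it is a non-empty set $\cP$ of graphs such that $G\le H\in\cP$ implies $G\in\cP$. It is {\em proper\/} if it omits some graph, and {\em hereditary\/} if it is closed under taking arbitrary subgraphs.

A property is {\em compositive\/} if any two of its members are induced subgraphs of a third, {\em indiscompositive\/} if the two can always be made vertex-disjoint in the third, and {\em additive\/} if it is closed under disjoint unions. The compositive properties are exactly those formed by the finite induced subgraphs of a single countable graph~\cite{sch,fmrs}. Many are not indiscompositive; two examples are the induced subgraphs of a fixed non-null graph, and the graphs that can be made planar by deleting at most one vertex.

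A {\em $(\cQ,\cR)$-partition\/} of $G$ is a partition $(U,W)$ of $V(G)$, empty parts allowed, with $G[U]\in\cQ$ and $G[W]\in\cR$. The graphs that have one form the {\em product\/} $\cQ\circ\cR$. This operation is commutative and associative, and its identity is the property $\cE$ containing only the null graph. A proper property other than $\cE$ is {\em irreducible\/} if it is not a product of two properties other than $\cE$. Factorisations that differ only in the order of the factors are regarded as equal, and $\cE$ is the empty product.

Mih\'ok, Semani\v sin and Vasky~\cite{msv} constructed a factorisation of each additive hereditary property into irreducible additive hereditary factors, and Mih\'ok~\cite{mihok} did the corresponding thing for all additive properties. Farrugia and Richter~\cite{fr} proved that these factorisations are unique. Their theorem extends to indiscompositive properties with indiscompositive factors (see~\cite{thesis,fmrs}), and to our knowledge this is its most general form for induced-hereditary graph properties. There are also versions for hypergraphs~\cite{arkit} and, under the subgraph order, for a more general product~\cite{bd}. Some hypothesis is needed, since unique factorisation fails for arbitrary properties~\cite[Section~4]{msv}.

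These results leave two restrictions in place. The first is disjointness. The constructions of~\cite{mihok,fr} use many disjoint copies of a graph, whereas a compositive property may not allow even two. Indeed, a product of compositive properties need not be compositive. Our main result, Theorem~\ref{cuft}, is that uniqueness holds nevertheless: {\em two products of irreducible compositive properties are equal only if they have the same factors}. In particular, every proper compositive property has exactly one factorisation into irreducible compositive factors.

The second restriction is that the factors are assumed to be of the same kind as the product. Farrugia and Richter end their paper by asking whether the induced-hereditary factors of an additive property must be additive. The question goes back to Szigeti and Tuza~\cite[Problem~4]{st}; an affirmative answer in the hereditary case was claimed in~\cite{msv}, but a gap is pointed out in~\cite{fr}. We give an affirmative answer in Theorem~\ref{factors}. Thus an additive or indiscompositive property has only one factorisation into irreducibles even when {\em all\/} induced-hereditary factors are admitted (Theorem~\ref{dcuft}). This stronger conclusion fails for compositive properties (Example~\ref{claw}), and it is known to fail if the factors need not be induced-hereditary~\cite{fmrs}.

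Both results depend on a cancellation law. It is shown in~\cite[Section~6]{fr} that $\cA\circ\cB=\cA\circ\cC$ implies $\cB=\cC$ when all three properties are additive and $\cA$ is proper, and the general case is left open there. We prove that a proper $\cA$ can be cancelled for all $\cB$ and $\cC$ if and only if it is indiscompositive (Theorems~\ref{cancel} and~\ref{converse}).

Section~\ref{sec-def} introduces the labelled graphs that we use throughout. Section~\ref{sec-dc} treats cancellation and indiscompositive properties. In Section~\ref{sec-ker} we study the part of a compositive property that cannot be duplicated, and in Section~\ref{sec-main} we prove the main theorem. The last section shows that our hypotheses are needed, and gives analogues for the subgraph order. No earlier factorisation theorem is used in the proofs.

\section{Definitions and preliminary results}\label{sec-def}

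We shall need to record how the vertices of a graph are joined to a fixed set of outside vertices. Let $M$ be a countable set; here and below, countable includes finite. An {\em $M$-graph\/} is a graph in which each vertex $x$ carries a {\em label\/} $\lambda(x)\subseteq M$. Isomorphisms and induced subgraphs keep the labels. For $M'\subseteq M$, the {\em restriction\/} $G|M'$ is obtained by intersecting every label with $M'$, and $G$ is an {\em extension\/} of $G|M'$. We identify $\emptyset$-graphs with graphs, so $G|\emptyset$ is the underlying graph of $G$.

An {\em $M$-property\/} is a non-empty set of $M$-graphs closed under isomorphism and induced subgraphs. It is {\em proper\/} if some graph underlies none of its members. Products, and the terms compositive, indiscompositive, additive and irreducible, are defined as before. Following Mih\'ok~\cite{mihok}, we write $G*H$ for the set of all $M$-graphs obtained from disjoint copies of $G$ and $H$ by adding any edges between them.

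For a proper $M$-property $\cP$, let $c(\cP)$ be the largest $k$ such that every graph on $k$ vertices underlies a member of $\cP$. Note that $c(\cP)=0$ only when $\cP=\cE$, and that a product contains each of its factors.

\begin{lemma}\label{basic}
Let $\cQ$ and $\cR$ be $M$-properties.
\begin{itemize}
\item[(a)] If both are proper, then so is $\cQ\circ\cR$, and $c(\cQ\circ\cR)\ge c(\cQ)+c(\cR)$.
\item[(b)] Let $\cR$ be indiscompositive. If $\cQ$ is compositive (or indiscompositive), then so is $\cQ\circ\cR$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $F$ and $F'$ underlie no member of $\cQ$ and $\cR$ respectively. Substitute a copy of $F'$ for each vertex of $F$, and label the result in any way. The first part of a $(\cQ,\cR)$-partition would meet every copy of $F'$, and so would contain $F$. Thus the product is proper. The inequality follows by splitting a graph of order $c(\cQ)+c(\cR)$ into parts of these two sizes.

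(b) Let $G$ and $H$ have $(\cQ,\cR)$-partitions with parts $G_1,G_2$ and $H_1,H_2$. Take a member of $\cQ$ containing $G_1$ and $H_1$ (disjointly, in the second case), and a member of $\cR$ containing $G_2$ and $H_2$ disjointly. Join $G_2$ to $G_1$ as in $G$, and $H_2$ to $H_1$ as in $H$.
\end{proof}

By induction on $c$, every proper $M$-property is a product of irreducible ones. The next lemma lets us shrink factors until they inherit the closure conditions of the product; compare Berger's work on minimal reducible bounds~\cite{berger}.

\begin{lemma}\label{shrink}
Let $\cP\subseteq\cQ\circ\cR$, where $\cP,\cQ,\cR$ are $M$-properties. If $\cP$ is compositive (indiscompositive, additive), then there are compositive (indiscompositive, additive) $M$-properties $\cQ'\subseteq\cQ$ and $\cR'\subseteq\cR$ with $\cP\subseteq\cQ'\circ\cR'$.
\end{lemma}

\begin{proof}
Consider all pairs of $M$-properties $\cQ'\subseteq\cQ$, $\cR'\subseteq\cR$ whose product contains $\cP$. A graph has finitely many partitions, so the intersection of a chain of such pairs is again such a pair. By Zorn's Lemma there is a minimal pair $(\cQ',\cR')$.

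For each non-null $G\in\cQ'$ there is an $F_G\in\cP$ such that the first part of every $(\cQ',\cR')$-partition of $F_G$ contains $G$ as an induced subgraph. Otherwise we could delete from $\cQ'$ all members containing $G$. Given non-null $G,H\in\cQ'$, take $F\in\cP$ containing $F_G$ and $F_H$ (containing them disjointly, equal to their disjoint union). The first part of a $(\cQ',\cR')$-partition of $F$ contains $G$ and $H$ in the same manner. The argument for $\cR'$ is identical.
\end{proof}

\begin{corollary}\label{exist}
A proper compositive property is a product of irreducible compositive properties.
\end{corollary}

\begin{proof}
If $\cP=\cQ\circ\cR$ with $\cQ,\cR\ne\cE$, then Lemma~\ref{shrink} gives $\cP=\cQ'\circ\cR'$ with $\cQ',\cR'$ compositive. Both $c(\cQ')$ and $c(\cR')$ are less than $c(\cP)$, so we may use induction.
\end{proof}

In this proof neither $\cQ'$ nor $\cR'$ is $\cP$, so neither is $\cE$. Thus the meaning of ``irreducible'' for a compositive property does not change if only compositive factors are admitted. The same holds for indiscompositive and additive properties.

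We shall twice take a limit over a directed set. We then fix an ultrafilter containing every set $\{r\mid r\ge r_0\}$, and say that a statement holds for {\em almost all\/} $r$ if it holds on a member of the ultrafilter. Finitely many such statements hold simultaneously for almost all $r$, and a function with finite range is constant for almost all $r$.

\section{Cancellation and unique factorisation for indiscompositive properties}\label{sec-dc}

This section is devoted to the following three results. In none of them is anything assumed about the other factors, beyond their being $M$-properties.

\begin{cancthm}\label{cancel}
Let $\cD$ be a proper indiscompositive $M$-property, $\cB$ an $M$-property and $G$ an $M$-graph. If $H*G\subseteq\cD\circ\cB$ for every $H\in\cD$, then $G\in\cB$. Consequently, $\cD\circ\cA\subseteq\cD\circ\cB$ implies $\cA\subseteq\cB$.
\end{cancthm}

\begin{theorem}\label{factors}
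Let $\cP=\cQ\circ\cR$ be a proper indiscompositive $M$-property. Then $\cQ$ and $\cR$ are indiscompositive. If $\cP$ is additive, so are they. If $M=\emptyset$ and $\cP$ is hereditary, so are they.
\end{theorem}

\begin{dcuft}\label{dcuft}
A proper indiscompositive $M$-property has exactly one factorisation into irreducible $M$-properties.
\end{dcuft}

The idea behind cancellation is as follows. We attach a new copy of $G$ to a graph in $\cD$, discard a part in $\cB$ so as to return to $\cD$, and repeat. Suppose that the number of rounds survived by a copy of $v\in V(G)$ depends only on $v$. Then either the vertices discarded in one round make up a whole copy of $G$, or the copies of some $v$ accumulate and can be made to form a graph that $\cD$ forbids. Indiscompositivity lets us run many such processes at once, and Ramsey's Theorem finds one with the required regularity.

\begin{proof}[Proof of Theorem~\ref{cancel}]
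Let $F$ be a graph on $\{1,\dots,f\}$ that underlies no member of $\cD$. Put $k:=2^f$ and
\[
\Delta:=\{2^j-2^i\mid i<j,\ ij\in E(F)\}.
\]
The numbers $2^j-2^i$ with $i<j$ are all different. So the graph on $\{0,\dots,k\}$ in which $a,b$ are adjacent when $|a-b|\in\Delta$ has an induced copy of $F$.

We construct $M$-graphs $J_1,J_2,\dots$, each with a $(\cD,\cB)$-partition $(U_n,W_n)$. Each vertex of $J_n$ will be a symbol $(v;n_0,\dots,n_a)$, where $v\in V(G)$ and $n_0<\dots<n_a=n$. We call $v$ its {\em origin\/} and $a$ its {\em depth}; its label is that of $v$.

Given $J_1,\dots,J_{n-1}$, choose $H_n\in\cD$ whose vertex set is partitioned into induced copies of $J_1[U_1],\dots,J_{n-1}[U_{n-1}]$. This is possible because $\cD$ is indiscompositive; $H_1$ is null. The copy of $(v;n_0,\dots,n_a)$ is named $(v;n_0,\dots,n_a,n)$. To form $J_n$, add a copy of $G$ with vertices $(v;n)$, and join $(v;n)$ to a vertex of $H_n$ with origin $u$ and depth $a$ exactly when
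\[
uv\in E(G),\qquad\text{or}\qquad u=v\text{ and }a\in\Delta.
\]
Since $J_n\in H_n*G$, it has a $(\cD,\cB)$-partition $(U_n,W_n)$.

Fix $n_0<\dots<n_k$ and $v\in V(G)$. The vertex $(v;n_0)$ exists, and $(v;n_0,\dots,n_{a+1})$ exists precisely when $(v;n_0,\dots,n_a)$ exists and lies in $U_{n_a}$. Let $\tau(v)$ be the unique $a\le k$ with $(v;n_0,\dots,n_a)\in W_{n_a}$, or $\infty$ if there is none. Colour the set $\{n_0,\dots,n_k\}$ with the function $\tau$. There are finitely many colours, so by Ramsey's Theorem there are $n_0<\dots<n_{2k}$ all of whose $(k+1)$-subsets have the same colour $\tau$.

For $0\le a\le\min\{k,\tau(v)\}$, the colour of $\{n_{k-a},\dots,n_{2k-a}\}$ shows that
\[
x(v,a):=(v;n_{k-a},\dots,n_k)
\]
is a vertex of $J_{n_k}$, and that it lies in $W_{n_k}$ exactly when $a=\tau(v)$. Let $x(u,a)$ and $x(v,b)$ be distinct, with $a\ge b$. They arise from the vertices $(u;n_{k-a},\dots,n_{k-b})$ and $(v;n_{k-b})$ of $J_{n_{k-b}}$ by being copied together $b$ times. Hence they are adjacent if and only if $uv\in E(G)$, or $u=v$ and $a-b\in\Delta$.

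If $\tau(v)=\infty$ for some $v$, then $x(v,0),\dots,x(v,k)$ all lie in $U_{n_k}$, and some of them induce $F$, which is impossible. So every $\tau(v)$ is finite. The vertices $x(v,\tau(v))$, $v\in V(G)$, lie in $W_{n_k}$ and induce $G$, so $G\in\cB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{factors}]
By Lemma~\ref{shrink}, $\cP=\cQ'\circ\cR'$, where $\cQ'\subseteq\cQ$ and $\cR'\subseteq\cR$ are indiscompositive, and additive if $\cP$ is. Then $\cQ'\circ\cR\subseteq\cP=\cQ'\circ\cR'$, so $\cR=\cR'$ by Theorem~\ref{cancel}. Similarly $\cQ=\cQ'$.

If $\cP$ is hereditary, let $\cQ''$ consist of all subgraphs of members of $\cQ$. Then $\cQ''\circ\cR\subseteq\cP=\cQ\circ\cR$, and cancelling $\cR$ gives $\cQ''=\cQ$. The same applies to $\cR$.
\end{proof}

For uniqueness we need a common refinement of two factorisations. The next lemma takes the place of the uniquely decomposable graphs of~\cite{mihok,fr}.

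\begin{lemma}\label{refine}
Let $\cD_1\circ\cD_2\subseteq\cQ\circ\cR$, where all four are $M$-properties and $\cD_1,\cD_2$ are indiscompositive. Then there are $M$-properties $\cQ_1,\cQ_2,\cR_1,\cR_2$ with
\[
\cD_i\subseteq\cQ_i\circ\cR_i\quad(i=1,2),\qquad \cQ_1\circ\cQ_2\subseteq\cQ,\qquad \cR_1\circ\cR_2\subseteq\cR.
\]
\end{lemma}

\begin{proof}
We first show that any $G_1\in\cD_1$ and $G_2\in\cD_2$ have vertex partitions $(U_1,W_1)$ and $(U_2,W_2)$ such that
\begin{equation}\label{eq-split}
G_1[U_1]*G_2[U_2]\subseteq\cQ,\qquad G_1[W_1]*G_2[W_2]\subseteq\cR.
\end{equation}
Call a subset of $V(G_1)\times V(G_2)$ a {\em pattern}. Let $p$ be the number of patterns, and let $q:=p\,2^{|V(G_1)|}$. Take a member of $\cD_1$ containing disjoint copies $G_1^1,\dots,G_1^q$ of $G_1$. Take a member of $\cD_2$ containing disjoint copies $G_2^g$ of $G_2$, one for each function $g$ from $\{1,\dots,q\}$ to the patterns. Join $G_1^s$ to $G_2^g$ according to $g(s)$, for all $s$ and $g$.

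The result has a $(\cQ,\cR)$-partition, and this induces the same partition $(U_1,W_1)$ on some $p$ of the $G_1^s$. Choose $g$ taking all $p$ values on these indices, and let $(U_2,W_2)$ be the partition induced on $G_2^g$. Then~\eqref{eq-split} holds.

Fix such partitions for every pair $(G_1,G_2)$. The pairs form a directed set under $\le$ in both coordinates. Let $\cQ_i$ consist of those $H$ with $H\le G_i[U_i]$ for almost all pairs, and define $\cR_i$ likewise from $W_i$. The last two inclusions follow from~\eqref{eq-split}. If $H\in\cD_i$, then for almost all pairs we may fix a copy of $H$ in $G_i$, and $(U_i,W_i)$ induces a partition of $H$. One partition occurs for almost all pairs, and it is a $(\cQ_i,\cR_i)$-partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dcuft}]
Suppose that $\cD_1\circ\cD_2=\cQ\circ\cR$ is proper and indiscompositive. By Theorem~\ref{factors} so are all four factors, and Lemma~\ref{refine} applies. We have
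\[
(\cQ_1\circ\cR_1)\circ\cD_2\subseteq\cQ_1\circ\cR_1\circ\cQ_2\circ\cR_2\subseteq\cQ\circ\cR=\cD_1\circ\cD_2,
\]
so cancellation gives $\cD_1=\cQ_1\circ\cR_1$. Also $\cQ\circ\cR=\cD_1\circ\cD_2\subseteq(\cQ_1\circ\cQ_2)\circ\cR$, so $\cQ=\cQ_1\circ\cQ_2$, and similarly $\cR=\cR_1\circ\cR_2$. If $\cD_1$ is irreducible, it equals $\cQ_1$ or $\cR_1$, and is therefore a factor of $\cQ$ or of $\cR$.

Now take two factorisations into irreducibles. Applying this repeatedly, we see that the first factor of one divides, and so equals, some factor of the other. Cancel it and use induction. Existence was noted after Lemma~\ref{basic}.
\end{proof}

\section{Definitions and results on kernels}\label{sec-ker}

Let $\cA$ be a proper compositive property. There is a chain $G_1\le G_2\le\cdots$ in $\cA$ such that each member of $\cA$ is an induced subgraph of some $G_t$. Its union is a {\em generating graph\/} for $\cA$: a countable graph $X$ whose finite induced subgraphs are the members of $\cA$. We shall split $X$ into a fixed part and a part that can be duplicated, the latter being described by an indiscompositive property of labelled graphs. Embeddings always preserve both adjacency and non-adjacency.

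Let $M$ be any countable set, $G$ an $M$-graph, and $Z\subseteq V(X)$ finite. A {\em $Z$-embedding\/} of $G$ is an embedding $\varphi$ of $G|\emptyset$ into $X-Z$ such that
\[
\varphi(x)z\in E(X)\iff z\in\lambda(x)\qquad\text{for all }x\in V(G),\ z\in Z\cap M.
\]
It is then also a $Z'$-embedding for each $Z'\subseteq Z$. Let $\cR_X(M)$ be the set of $M$-graphs that have a $Z$-embedding for every finite $Z\subseteq V(X)$.

\begin{lemma}\label{rec}
\begin{itemize}
\item[(a)] $\cR_X(M)$ is a proper indiscompositive $M$-property.
\item[(b)] If $M\subseteq M'$, then $\cR_X(M)=\{G|M : G\in\cR_X(M')\}$.
\item[(c)] An $M$-graph $G$ is in $\cR_X(M)$ if $G|M_0\in\cR_X(M_0)$ for all finite $M_0\subseteq M$.
\item[(d)] Whether $G\in\cR_X(M)$ depends only on $G|(M\cap V(X))$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (c) and (d) are immediate from the definition. Let $Z_1\subseteq Z_2\subseteq\cdots$ be finite sets with union $V(X)$.

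(a) Clearly $\cR_X(M)$ is an $M$-property, and its underlying graphs are in $\cA$. Given members $G$ and $H$, take a $Z_t$-embedding $\varphi$ of $G$ and a $(Z_t\cup\varphi(V(G)))$-embedding of $H$. Together they are a $Z_t$-embedding of a member of the finite set $G*H$. Some member occurs for infinitely many $t$, and so lies in $\cR_X(M)$.

(b) Restricting labels preserves $Z$-embeddings. Conversely, let $\varphi_t$ be a $Z_t$-embedding of $G\in\cR_X(M)$. Passing to a diagonal subsequence, we may assume that for each $x\in V(G)$ and $z\in V(X)$ the adjacency of $\varphi_t(x)$ and $z$ is eventually constant. Add to $\lambda(x)$ those $z\in(M'\setminus M)\cap V(X)$ that are eventually adjacent to $\varphi_t(x)$. This extension lies in $\cR_X(M')$.
\end{proof}

A set $M\subseteq V(X)$ is an {\em anchor\/} if, for every finite $F\subseteq V(X)\setminus M$, the graph $X[F]$ lies in $\cR_X(M)$ when each vertex is labelled by its set of neighbours in $M$. Trivially $V(X)$ is an anchor. The intersection of a chain of anchors is an anchor: a finite set that misses the intersection misses some member of the chain, and we can restrict labels. So $X$ has a minimal anchor $K$. We call $K$ a {\em kernel\/} of $X$, and identify it with the countable graph it induces.

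The name and the idea are taken from Pouzet's kernel of a relational structure, the set of points whose deletion changes the class of finite substructures. That kernel is empty exactly in the indiscompositive case, and is determined up to isomorphism by the class; see~\cite{pouzet,opz}. Theorem~\ref{match} below is an invariance statement of this kind for products. We use only the definition just given.

Let $K$ be any countable graph, let $S\subseteq T\subseteq K$ with $S$ finite, and let $G$ be a $T$-graph. The $T$-graph $S\oplus G$ is obtained from the disjoint union of $K[S]$ and $G$ by joining $s\in S$ to $x\in V(G)$ whenever $s\in\lambda(x)$, and labelling each $s\in S$ by its set of neighbours in $K[T]$.

\begin{lemma}\label{gen}
Let $K$ be a kernel of a generating graph $X$ for $\cA$. Then
\[
\cA=\{(S\oplus G)|\emptyset : S\subseteq K\text{ finite},\ G\in\cR_X(K)\}.
\]
In particular, if $K$ is empty then $\cA$ is indiscompositive. Moreover, the complement of $K$ is a kernel of the complementary graph $\overline X$.
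\end{lemma}

\begin{proof}
An $S$-embedding of $G$, with the identity on $S$, embeds $(S\oplus G)|\emptyset$ in $X$. Conversely, a finite $X[F]$ has this form with $S=F\cap K$ and $G=X[F\setminus K]$, because $K$ is an anchor. If $K$ is empty, then $\cA=\cR_X(\emptyset)$. Finally, the same vertex sets are anchors of $X$ and of $\overline X$, so the complementary graph $\overline K$ is a kernel of $\overline X$.
\end{proof}

For the rest of this section, $\cA_1,\dots,\cA_m$ and $\cB_1,\dots,\cB_n$ are proper compositive properties. We take pairwise disjoint generating graphs $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$ for them, with kernels $K_1,\dots,K_m$ and $L_1,\dots,L_n$. Let $K$ be the disjoint union of the graphs $K_i$, with no edges between them, and define $L$ likewise. Put
\begin{align*}
\cR_i(M)&:=\cR_{X_i}(M),& \cR(M)&:=\cR_1(M)\circ\dots\circ\cR_m(M)&&(M\subseteq K),\\
\cS_j(M)&:=\cR_{Y_j}(M),& \cS(M)&:=\cS_1(M)\circ\dots\circ\cS_n(M)&&(M\subseteq L).
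\end{align*}
Parts (a)--(c) of Lemma~\ref{rec} hold for $\cR$ and $\cS$ too. For (a) use Lemma~\ref{basic}, and for (b) treat each part separately. For (c), exhaust $M$ by an increasing sequence of finite sets, and take a partition that works for infinitely many terms.

If $\alpha$ is an injection defined on $M$ and $G$ is an $M$-graph, then $\alpha G$ denotes the $\alpha(M)$-graph obtained by applying $\alpha$ to every label.

\begin{lemma}\label{half}
Suppose $\cA_1\circ\dots\circ\cA_m\subseteq\cB_1\circ\dots\circ\cB_n$. Then there are a set $K^*\subseteq K$ and an injection $\alpha:K^*\to L$ such that:
\begin{itemize}
\item[(a)] if $\alpha(u)$ and $\alpha(v)$ lie in the same $L_j$, then they are adjacent if and only if $u$ and $v$ are;
\item[(b)] $\alpha\bigl((S\oplus G)|K^*\bigr)\in\cS(\alpha(K^*))$ for every finite $S\subseteq K\setminus K^*$ and every $G\in\cR(K)$.
\end{itemize}
\end{lemma}

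\begin{proof}
Let $V:=\bigcup_jV(Y_j)$. A {\em placement\/} of a graph is an injection of its vertices into $V$ that preserves adjacency and non-adjacency on all pairs sent into the same $Y_j$; labels are ignored. Every graph in $\cB_1\circ\dots\circ\cB_n$ has a placement. If $T\subseteq K$ is finite and $G\in\cR(K)$, then Lemma~\ref{gen}, applied to each part, shows that $(T\oplus G)|\emptyset\in\cA_1\circ\dots\circ\cA_m$. So $T\oplus G$ has a placement.

Consider triples $r=(T_r,G_r,Z_r)$, with $T_r\subseteq K$ and $Z_r\subseteq V$ finite and $G_r\in\cR(K)$. We claim that $T_r\oplus G_r$ has a placement $\varphi_r$ such that
\begin{equation}\label{eq-place}
\varphi_r(x)\in Z_r\quad\Longrightarrow\quad x\in T_r\ \text{ and }\ \varphi_r(x)\in L.
\end{equation}
Take $G'\in\cR(K)$ containing $|Z_r|+1$ disjoint copies of $G_r$, and place $T_r\oplus G'$. Some copy avoids $Z_r$, so we have a placement of $T_r\oplus G_r$ in which $G_r$ avoids $Z_r$. Let $F_j$ be the part of its image in $Y_j$. Since $L_j$ is an anchor, $Y_j[F_j]$ has an embedding into $Y_j$ that fixes $F_j\cap L_j$ pointwise and sends $F_j\setminus L_j$ outside $Z_r$. Composing with these embeddings gives~\eqref{eq-place}.

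The triples form a directed set under $\subseteq$, $\le$ and $\subseteq$ in the three coordinates. Let $K^*$ be the set of $v\in K$ for which $\varphi_r(v)$ has one value for almost all $r$, and let $\alpha(v)$ be that value. Since $\alpha(v)\in Z_r$ for almost all $r$, \eqref{eq-place} gives $\alpha(v)\in L$. Injectivity and (a) are inherited from the $\varphi_r$.

Let $S$ and $G$ be as in (b). For almost all $r$ we have $S\subseteq T_r$ and can fix a copy of $G$ in $G_r$, so that $\varphi_r$ gives a placement of $T_r\oplus G$. There is a partition $(U_1,\dots,U_n)$ of $S\cup V(G)$ such that $\varphi_r(U_j)\subseteq V(Y_j)$ for all $j$ and almost all $r$. Fix $j$ and a finite $Z\subseteq V(Y_j)$. For almost all $r$:
\begin{itemize}
\item $\varphi_r(V(G))$ avoids $Z$, by~\eqref{eq-place};
\item $\varphi_r(S)$ avoids $Z$, since $Z$ is finite and $S\cap K^*=\emptyset$;
\item $\varphi_r$ agrees with $\alpha$ on $\alpha^{-1}(Z)$.
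\end{itemize}
Any such $\varphi_r$ restricts to a $Z$-embedding of the subgraph of $\alpha((S\oplus G)|K^*)$ induced by $U_j$. So this subgraph lies in $\cS_j(\alpha(K^*))$, proving (b).
\end{proof}

When the two products are equal, no vertex of either kernel can be lost.

\begin{theorem}\label{match}
If $\cA_1\circ\dots\circ\cA_m=\cB_1\circ\dots\circ\cB_n$, then there is a graph isomorphism $\alpha:K\to L$ with $\alpha\cR(K)=\cS(L)$.
\end{theorem}

\begin{proof}
Lemma~\ref{half} gives injections $\alpha:K^*\to L$ and $\beta:L^*\to K$. Together they form a partial injection $\theta$ of $K\cup L$ into itself. For a set $S$, we write $\theta^tS$ for the image of those points of $S$ at which $\theta^t$ is defined. There are no edges between different $K_i$, or between different $L_j$, so Lemma~\ref{half}(a) gives:
\begin{equation}\label{eq-mono}
\text{$\alpha$ and $\beta$ send non-adjacent pairs to non-adjacent pairs.}
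\end{equation}
Lemma~\ref{half}(b) with $S=\emptyset$, together with Lemma~\ref{rec}(b), gives
\begin{equation}\label{eq-push}
\alpha\cR(T)\subseteq\cS(\alpha(T))\quad(T\subseteq K^*),\qquad
\beta\cS(T)\subseteq\cR(\beta(T))\quad(T\subseteq L^*).
\end{equation}

Let $\Pi$ be the set of periodic points of $\theta$. As $\theta$ is injective, no point outside $\Pi$ is mapped into $\Pi$. Our aim is to show that $\Pi=K\cup L$. In Steps 1--4 we fix a union of finitely many cycles of $\theta$, possibly none, and let $M$ and $M'$ be its intersections with $K$ and $L$.

\step{1}{$\alpha\cR(M)=\cS(M')$ and $\beta\cS(M')=\cR(M)$.}
Some power $(\beta\alpha)^p$, $p\ge1$, is the identity on $M$. By~\eqref{eq-push},
\[
\cR(M)=(\beta\alpha)^p\cR(M)\subseteq\beta\alpha\cR(M)\subseteq\beta\cS(M')\subseteq\cR(M).
\]
All these inclusions are therefore equalities.

\medskip
Call a finite set $S\subseteq K\setminus\Pi$ {\em removable\/} if $(S\oplus G)|M\in\cR(M)$ for all $G\in\cR(K)$. Removable subsets of $L\setminus\Pi$ are defined in the same way, using $M'$ and $\cS$. Each of the remaining steps also holds with the two sides exchanged.

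\step{2}{If $S$ is removable and $G\in\cR_i(K)$, then $((S\cap K_i)\oplus G)|M\in\cR_i(M)$.}
Put $S_i:=S\cap K_i$ and $H:=(S_i\oplus G)|M$. Let $\cD$ be the product of the $\cR_h(M)$ with $h\ne i$; it is proper and indiscompositive. Take any $F\in\cD$ and $J\in F*H$. By Lemma~\ref{rec}(b), $F$ has an extension $F'$ in the product of the $\cR_h(K)$ with $h\ne i$. The set $S_i$ misses $M$ and every $X_h$ with $h\ne i$. So by Lemma~\ref{rec}(d) we may choose $F'$ so that, for $x\in V(F)$ and $s\in S_i$, we have $s\in\lambda(x)$ exactly when $sx\in E(J)$.

Joining $F'$ to $G$ as in $J$ gives some $G'\in\cR(K)$, and
\[
J=(S_i\oplus G')|M\le(S\oplus G')|M\in\cR(M)=\cD\circ\cR_i(M).
\]
Theorem~\ref{cancel} now gives $H\in\cR_i(M)$.

\step{3}{If $S\subseteq K\setminus\Pi$ is finite and $\theta S$ is removable, then $S$ is removable.}
Let $G\in\cR(K)$. By Lemmas~\ref{half}(b) and~\ref{rec}(b), $\alpha\bigl(((S\setminus K^*)\oplus G)|K^*\bigr)$ has an extension $G'\in\cS(L)$, say with parts $G'_j\in\cS_j(L)$. By Step~2,
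\[
H_j:=((\theta S\cap L_j)\oplus G'_j)|M'\in\cS_j(M').
\]
Let $H:=\alpha((S\oplus G)|M)$, and identify $S\cap K^*$ with $\theta S$ by means of $\alpha$. The sets $V(H_j)$ then partition $V(H)$.

Compare $H[V(H_j)]$ with $H_j$. By the definition of $G'$, they agree on all pairs with an end in $G'_j$, and on the labels of the vertices of $G'_j$. By Lemma~\ref{half}(a), they agree on pairs inside $\theta S\cap L_j$, and the labels of these vertices agree inside $M'\cap L_j$. So $H[V(H_j)]\in\cS_j(M')$ by Lemma~\ref{rec}(d). Thus $H\in\cS(M')$, and $(S\oplus G)|M\in\cR(M)$ by Step~1.

\step{4}{Every finite $S\subseteq K\setminus\Pi$ is removable.}
By Step~3 we may replace $S$ by $\theta^{2t}S$, for any $t$. So we may assume that all powers of $\theta$ are defined at every point of $S$. By~\eqref{eq-mono}, the number of edges induced by $\theta^t(S\cup M)$ does not increase with $t$. Replacing $S$ once more, we may assume that it is constant, so that every $\theta^t$ is an embedding on $S\cup M$.

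Let $G\in\cR(K)$ and $H:=(S\oplus G)|M$. Let $t$ range over the infinitely many positive even integers for which $\theta^t$ is the identity on $M$. By~\eqref{eq-push},
\[
G_t:=\theta^t\bigl(G|(S\cup M)\bigr)\in\cR(\theta^tS\cup M),
\]
say with parts $G_{t,i}\in\cR_i(\theta^tS\cup M)$. The map that is $\theta^t$ on $S$ and the identity on $V(G)$ is an isomorphism from $H$ to $(\theta^tS\oplus G_t)|M$. The sets
\[
U_i:=\{s\in S\mid\theta^t(s)\in K_i\}\cup V(G_{t,i})\qquad(1\le i\le m)
\]
partition $V(H)$. We keep infinitely many $t$ that give the same partition.

Fix $i$ and a finite $Z\subseteq V(X_i)$. No point of $S$ is periodic, so $\theta^tS$ avoids $Z$ when $t$ is large. For such a $t$, map $S\cap U_i$ by $\theta^t$, and map $G_{t,i}$ into $X_i$ by a $(Z\cup(\theta^tS\cap K_i))$-embedding. The result is a $Z$-embedding of $H[U_i]$. Hence $H[U_i]\in\cR_i(M)$ for each $i$, and $H\in\cR(M)$.

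\step{5}{$K\subseteq\Pi$.}
We show that $\Pi\cap K_i$ is an anchor of $X_i$. Let $F\subseteq V(X_i)\setminus\Pi$ be finite. Put $S:=F\cap K_i$, and let $G$ be $X_i[F\setminus K_i]$ labelled by neighbourhoods in $K_i$. As $K_i$ is an anchor, $G\in\cR_i(K)$. By Steps 4 and~2, $(S\oplus G)|M\in\cR_i(M)$ for every choice of $M$. Each finite subset of $\Pi\cap K_i$ lies in some such $M$, so Lemma~\ref{rec}(b),(c) gives
\[
(S\oplus G)|(\Pi\cap K_i)\in\cR_i(\Pi\cap K_i).
\]
The graph on the left is $X_i[F]$ labelled by neighbourhoods in $\Pi\cap K_i$. So $\Pi\cap K_i$ is an anchor, and by minimality it is $K_i$.

\medskip
Similarly $L\subseteq\Pi$. Thus $\theta$ is a permutation of $K\cup L$ with all cycles finite, and $\alpha$ is a bijection from $K$ to $L$. Some power of $\theta$ fixes both ends of any given edge, so by~\eqref{eq-mono} $\alpha$ cannot send an edge to a non-edge. Hence $\alpha$ is an isomorphism. Finally, Step~1 and Lemma~\ref{rec}(b),(c) give $\alpha\cR(K)=\cS(L)$.
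\end{proof}

\section{Unique factorisation for compositive properties}\label{sec-main}

Theorem~\ref{match} recovers the disjoint union of the kernels, but does not say which components belong to the same factor. We get around this by counting connected pieces, and then using the fact that a graph or its complement is connected.

Let $K$ be a countable graph. A $K$-property $\cD$ {\em depends on\/} $v\in K$ if some member of $\cD$ can be turned into a non-member by adding $v$ to, or deleting $v$ from, some of its labels. Let $\cN$ be a proper indiscompositive $K$-property, and let $\cD_1\circ\dots\circ\cD_r$ be its factorisation into irreducibles, which is unique by Theorem~\ref{dcuft}. Form a graph $\Gamma(K,\cN)$ by adding new vertices $d_1,\dots,d_r$ to $K$, and joining $d_h$ to every vertex on which $\cD_h$ depends. The {\em block\/} of a component $C$ of $\Gamma(K,\cN)$ is
\[
\Bigl\{(S\oplus G)|\emptyset : S\subseteq K\cap C\text{ finite},\ G\in\prod_{d_h\in C}\cD_h\Bigr\}.
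\]
It is a property other than $\cE$. For a property $\cC$, let $\mu_{\cC}(K,\cN)$ be the number of components whose block is $\cC$.

\begin{lemma}\label{blocks}
Let $\cA$ be a proper compositive property, with generating graph $X$ and kernel $K$, and let $\Gamma:=\Gamma(K,\cR_X(K))$.
\begin{itemize}
\item[(a)] $\Gamma$ has finitely many components, and each block is contained in $\cA$.
\item[(b)] If $\cA$ is irreducible and $K$ is connected or empty, then $\Gamma$ has exactly one component, and its block is $\cA$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The containment follows from Lemma~\ref{gen}. Suppose there are infinitely many components. Then there are infinitely many $v\in K$ on which no $\cD_h$ depends, and on which $\cR_X(K)$ therefore does not depend. We show by induction on the order that every graph $H$ lies in $\cR_X(\emptyset)$, contrary to $\cA$ being proper.

Let $w\in V(H)$, and extend $H-w\in\cR_X(\emptyset)$ to some $G\in\cR_X(K)$. Given a finite $Z\subseteq V(X)$, choose one of the above vertices $v$ outside $Z$. Alter the labels of $G$ so that $v\in\lambda(x)$ exactly when $xw\in E(H)$. The result is still in $\cR_X(K)$. A $(Z\cup\{v\})$-embedding of it, together with $w\mapsto v$, embeds $H$ in $X-Z$.

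(b) All of $K$ lies in one component, and any component that misses $K$ is a single vertex $d_h$ for which $\cD_h$ depends on no vertex. By Lemma~\ref{gen}, $\cA$ is contained in the product of the blocks. Conversely, take a graph in that product. It consists of a finite $S\subseteq K$ and a member $G_h$ of each $\cD_h$. The edges between $S$ and $G_h$ agree with the labels of $G_h$, except perhaps when $d_h$ is isolated. In that case we can alter the labels inside the finite set $S$ to make them agree, without leaving $\cD_h$. So the graph lies in $\cA$, by Lemma~\ref{gen}. Thus $\cA$ is the product of the blocks, and by irreducibility there is exactly one.
\end{proof}

\begin{lemma}\label{add}
In the notation of Section~\ref{sec-ker}, for every property $\cC$,
\[
\mu_{\cC}(K,\cR(K))=\sum_{i=1}^m\mu_{\cC}(K_i,\cR_i(K_i)).
\]
\end{lemma}

\begin{proof}
For a $K_i$-property $\cD$, let $\widehat{\cD}$ be the set of $K$-graphs $G$ with $G|K_i\in\cD$. This operation respects products, and takes $\cR_i(K_i)$ to $\cR_i(K)$ by Lemma~\ref{rec}(d). It preserves irreducibility, since a factorisation of $\widehat{\cD}$ with no factor $\cE$ restricts to such a factorisation of $\cD$. So the irreducible factors of $\cR(K)$ are the $\widehat{\cD}$, where $\cD$ runs through the irreducible factors of all the $\cR_i(K_i)$.

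Now $\widehat{\cD}$ and $\cD$ depend on the same vertices, and $K$ has no edges between different $K_i$. Hence $\Gamma(K,\cR(K))$ is the disjoint union of the graphs $\Gamma(K_i,\cR_i(K_i))$. The blocks are unchanged, because for $S\subseteq K_i$ the graph $(S\oplus G)|\emptyset$ is determined by $S$ and $G|K_i$.
\end{proof}

\begin{cuft}\label{cuft}
Let
\[
\cA_1\circ\dots\circ\cA_m=\cB_1\circ\dots\circ\cB_n,
\]
where all the factors are irreducible compositive properties. Then $m=n$ and, after reordering, $\cA_i=\cB_i$ for all $i$. Hence every proper compositive property, and every product of proper compositive properties, has exactly one factorisation into irreducible compositive factors.
\end{cuft}

\begin{proof}
Let $a(\cA)$ and $b(\cA)$ be the numbers of times that $\cA$ occurs on the left and on the right. For each property that occurs, fix a generating graph $X_{\cA}$ and a kernel $K_{\cA}$. Suppose $a\ne b$, and choose $\cC$ maximal under inclusion subject to $a(\cC)\ne b(\cC)$.

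Replacing every graph by its complement preserves products, inclusions, compositivity and irreducibility. By Lemma~\ref{gen} it also replaces each kernel by its complementary graph. We may therefore assume that $K_{\cC}$ is connected or empty.

Put $\mu(\cA):=\mu_{\cC}(K_{\cA},\cR_{X_{\cA}}(K_{\cA}))$. By Lemma~\ref{blocks}, this number is finite, it is $0$ unless $\cC\subseteq\cA$, and $\mu(\cC)=1$. Apply Theorem~\ref{match}, using a separate copy of $X_{\cA}$ and $K_{\cA}$ for each occurrence of $\cA$. The isomorphism $\alpha$ carries the irreducible factors of $\cR(K)$ to those of $\cS(L)$, so $\mu_{\cC}(K,\cR(K))=\mu_{\cC}(L,\cS(L))$. By Lemma~\ref{add},
\[
\sum_{\cA}\bigl(a(\cA)-b(\cA)\bigr)\mu(\cA)=0.
\]
A non-zero term has $\cC\subseteq\cA$ and $a(\cA)\ne b(\cA)$, so $\cA=\cC$ by maximality. The sum is therefore $a(\cC)-b(\cC)\ne0$, a contradiction.

The existence of a factorisation follows from Corollary~\ref{exist}.
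\end{proof}

\section{Related results}

Theorem~\ref{cuft} says that the irreducible compositive properties generate a free commutative monoid. We can say exactly which of its elements are themselves compositive.

\begin{proposition}
A product of proper compositive properties is compositive if and only if at most one of the factors fails to be indiscompositive.
\end{proposition}

\begin{proof}
Sufficiency follows from Lemma~\ref{basic}(b). Suppose the product is compositive, with a kernel $L$, and that two factors are not indiscompositive. Their kernels are non-empty by Lemma~\ref{gen}, so Theorem~\ref{match}, with $n=1$, shows that $L$ is disconnected. The same argument for the complementary properties shows that $\overline L$ is disconnected, which is impossible.
\end{proof}

The hypothesis of the Cancellation Theorem cannot be weakened at all.

\begin{theorem}\label{converse}
A proper property $\cA$ is indiscompositive if and only if, for all properties $\cB$ and $\cC$, $\cA\circ\cB=\cA\circ\cC$ implies $\cB=\cC$.
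\end{theorem}

\begin{proof}
One direction is Theorem~\ref{cancel}. For the other, suppose no member of $\cA$ contains disjoint induced copies of $H_1,H_2\in\cA$. Their disjoint union $F$ is then not in $\cA$. For large $n$ there is a graph $G$ on $20n$ vertices in which:
\begin{itemize}
\item[(a)] every set of $n$ vertices contains an induced $F$;
\item[(b)] no two disjoint sets of $n$ vertices induce isomorphic graphs;
\item[(c)] for any two distinct vertices, more than $8n$ other vertices are adjacent to exactly one of them.
\end{itemize}
Indeed, choose edges independently with probability $1/2$. A greedy choice gives $\Omega(n^2)$ subsets of size $|V(F)|$ in any $n$-set, no two sharing a pair of vertices, so (a) fails with probability at most $2^{20n}e^{-\Omega(n^2)}$. Condition (b) fails with probability at most $(20n)^{2n}2^{-\binom n2}$. The number in (c) is binomial with mean $10n-1$, so by Chernoff's inequality (c) fails with probability at most $(20n)^2e^{-\Omega(n)}$.

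Let $\cB:=\{H\mid G\not\le H\}$, and let $\cC$ be the larger property $\cB\cup\{G\}$. We claim that $\cA\circ\cB=\cA\circ\cC$. If not, there are $H\in\cA$ and $J\in H*G$ with $J\notin\cA\circ\cB$. Let $T_1,T_2\subseteq V(G)$ be disjoint sets inducing $H_1$ and $H_2$. Since $J[T_i]\in\cA$, there is an embedding $\varphi_i$ of $G$ into $J-T_i$, for $i=1,2$.

By (a), $\varphi_i$ sends fewer than $n$ vertices into $H$. It also sends fewer than $3n$ vertices to different vertices of $G$. Otherwise, since the pairs $\{x,\varphi_i(x)\}$ form a graph of maximum degree at most $2$, some $n$ of these vertices would form a set disjoint from its image, contrary to (b). So the set $W$ of vertices fixed by both maps omits fewer than $8n$ vertices of $G$. By (c), distinct vertices of $G$ have different neighbourhoods in $W$.

For $x\in T_i$, the vertex $\varphi_i(x)$ is different from $x$ but has the same neighbourhood in $W$. Hence it lies in $H$, and $\varphi_1(T_1)$ and $\varphi_2(T_2)$ are disjoint. Thus $H$ contains disjoint induced copies of $H_1$ and $H_2$, a contradiction.
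\end{proof}

Theorem~\ref{dcuft} allows arbitrary factors, while Theorem~\ref{cuft} allows any proper compositive property. One cannot have both at once.

\begin{example}\label{claw}
Let $\cV$ consist of the graphs with at most one vertex; it is irreducible since $c(\cV)=1$. Let $\cC$ be the set of claw-free graphs, and let $\cC^+$ be $\cC$ together with the claw. By Lemma~\ref{basic}, $\cV\circ\cC$ is proper and compositive.

It contains every graph on five vertices. For if all five vertex-deleted subgraphs were claws, the graph would have five edges and be $2$-regular, and so would contain no claw. Hence $\cV\circ\cC=\cV\circ\cC^+$. Factoring $\cC$ and $\cC^+$ into irreducibles gives two different factorisations of this property.
\end{example}

Farrugia and Richter also treat the subgraph order. Call a hereditary property {\em $\subseteq$-compositive\/} (``hereditary compositive'' in~\cite{fr}) if any two of its members are subgraphs of a third. They prove that a proper $\subseteq$-compositive property has a unique factorisation into irreducible $\subseteq$-compositive factors~\cite[Theorem~3.5]{fr}. By part (b) below, this factorisation remains unique when all hereditary factors are admitted. We write $G+H$ for the join of $G$ and $H$, and $[H]$ for the set of subgraphs of $H$.

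\begin{proposition}
Let $\cA$ be a proper hereditary property.
\begin{itemize}
\item[(a)] $\cA$ is $\subseteq$-compositive if and only if, for all hereditary $\cB$ and $\cC$, $\cA\circ\cB=\cA\circ\cC$ implies $\cB=\cC$.
\item[(b)] If $\cA=\cQ\circ\cR$ is $\subseteq$-compositive, with $\cQ$ and $\cR$ hereditary, then $\cQ$ and $\cR$ are $\subseteq$-compositive.
\end{itemize}
\end{proposition}

\begin{proof}
The proof of Lemma~\ref{shrink} works for hereditary and $\subseteq$-compositive properties, with subgraphs in place of induced subgraphs. We use this to prove the following by induction on $c(\cA)$.
\begin{quote}
$(*)$ If $\cA$ is proper and $\subseteq$-compositive, $\cB$ is hereditary, and $H+G\in\cA\circ\cB$ for all $H\in\cA$, then $G\in\cB$.
\end{quote}
For a partition of $G$ into induced subgraphs $G_1,G_2$, put $\cQ:=\{H\mid H+G_1\in\cA\}$ and $\cR:=\{H\mid H+G_2\in\cB\}$. Every member of $\cA$ lies in $\cQ\circ\cR$ for some partition. There are finitely many partitions and $\cA$ is $\subseteq$-compositive, so one partition gives $\cA\subseteq\cQ\circ\cR$. If $G_1$ is null, then $G=G_2\in\cB$. Otherwise, take a $\subseteq$-compositive $\cQ'\subseteq\cQ$ with $\cA\subseteq\cQ'\circ\cR$. Then $c(\cQ')<c(\cA)$, and $H+G_1\in\cQ'\circ\cR$ for all $H\in\cQ'$. By induction $G_1\in\cR$, so $G\subseteq G_1+G_2\in\cB$.

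This proves $(*)$, and with it the forward direction of (a). Part (b) follows exactly as in the first paragraph of the proof of Theorem~\ref{factors}.

Finally, suppose $H_1,H_2\in\cA$ have no common supergraph in $\cA$. Let $G:=H_1+H_2$, let $\cB$ consist of the graphs with no subgraph $G$, and let $\cC:=\cB\cup\{G\}$. Take $H\in\cA$; by symmetry we may assume $H_1\notin[H]$. If $G$ were a subgraph of $H_2+H$, then $(*)$, applied to $[H_2]$, $[H]$ and $H_1$, would give $H_1\in[H]$. So $H_2+H\in\cB$, and $H+G=H_1+(H_2+H)\in\cA\circ\cB$. Hence $\cA\circ\cB=\cA\circ\cC$, although $\cB\ne\cC$.
\end{proof}

Example~\ref{claw} leaves one question that we do not settle: apart from the irreducible and the indiscompositive ones, exactly which compositive properties have only one factorisation into irreducible induced-hereditary properties?

\end{document}
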